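# McKay correspondence for elliptic genera with discrete torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach an elliptic class to a Kawamata log-terminal pair together with an arbitrary element of the Brauer group of its function field. It is computed on any log resolution from the ramification of that element. We prove that the orbifold elliptic genus with discrete torsion of a global quotient equals this invariant of the quotient. We also show, in every dimension, that it is preserved by a Vafa–Witten deformation of $\mathbb Z_n\times\mathbb Z_n$ singularities, and we calculate it for Hilbert schemes of surfaces.

## 1. Introduction

Let a finite group $G$ act on a complex projective manifold $V$. Vafa [V] observed that the orbifold Euler number can be modified by a class $c\in H^2(G,\mathbb C^*)$, called *discrete torsion*:
$$e(V,G,c)=\frac1{|G|}\sum_{gh=hg}\frac{c(g,h)}{c(h,g)}\,e(V^{g,h}).\tag{1}$$
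For $c=1$ this is the Euler number of a crepant resolution of $V/G$, when one exists. That statement was extended to $E$-functions by Batyrev [B] and to elliptic genera by Borisov and Libgober [BL2]. Both extensions use an arbitrary resolution and correct for its discrepancies.

The orbifold side of these results has been defined for every $c$. Ruan [R] treated cohomology, and Ando and French [AF] and Libgober and Szczesny [LS] treated elliptic genera. The resolution side is more delicate. For the action of $\mathbb Z_2\times\mathbb Z_2$ on a product of three elliptic curves studied by Vafa and Witten [VW], crepant resolutions have Euler number $96$, while (1) gives $-96$ for the nontrivial $c$. Vafa and Witten proposed that such an orbifold should be deformed rather than resolved, and Aspinwall and Morrison [AM] related $c$ to the Brauer group.

Baranovsky and Petrov [BP] studied a twisted McKay correspondence for those classes that extend over a crepant resolution. Stringy $E$-functions corrected by a gerbe are the subject of the recent preprint [GS]. The elliptic genus, however, is not determined by Hodge numbers. To our knowledge, no formula on a resolution has been available for the elliptic genus with discrete torsion. We give one here, for all $G$ and all $c$.

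Let $(X,\Delta)$ be a projective Kawamata log-terminal (klt) pair and let $\alpha\in\mathrm{Br}\,\mathbb C(X)$. On a suitable log resolution, $\alpha$ determines an alternating form on the local fundamental group of the complement of the boundary at every point. From these forms and the discrepancies we build a class $\mathcal{E}ll(X,\Delta,\alpha)$ in the Chow group of $X$ (Definition 3.1). For $\alpha=0$ it is the elliptic class of [BL1, BL2]. Our main result, Theorem 5.1, says that it does not depend on the resolution and that
$$\psi_*\mathcal{E}ll_{orb}(V,\Delta_V,G,\beta)=\mathcal{E}ll(V/G,\Delta_{V/G},\alpha).\tag{2}$$
Here $\psi$ is the quotient map, $\beta\in H^2_G(V,\mathbb Q/\mathbb Z)$ is any equivariant class, for instance a discrete torsion, and $\alpha$ is its restriction to the generic point of $V/G$. In the example above the crepant resolution does know the number $-96$, once it is equipped with a Brauer class ramified along the exceptional divisors.

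The proof uses three results of [BL2], quoted below as Theorems 3.5 and 4.1 and Lemma 9.1. To these we add the identification of Vafa's phases with the local forms of $\alpha$, and a twisted theta function identity. The covering trick of Kawamata shows that every triple $(X,\Delta,\alpha)$ is crepant birational to an orbifold with torsion. This lets us prove (2) and the independence of the resolution at the same time.

The invariant also allows us to test the proposal of Vafa and Witten in higher dimensions, where the deformed variety need not be an orbifold. Theorem 6.1 shows that the $\mathbb Z_n\times\mathbb Z_n$ orbifold $w^n=f_1f_2f_3$, with a discrete torsion of order $n$, has the same twisted elliptic genus as its deformation $w^n=(f_1f_2-ct^n)f_3$. We do not prove deformation invariance in general.

Section 2 collects what we need about conical complexes and Brauer classes. The twisted classes are defined in Section 3 and compared on toroidal models in Section 4. The main theorem is in Section 5. Sections 6 and 7 treat deformations and Hilbert schemes, and Section 8 lists some questions. The identities for theta functions are in the Appendix.

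## 2. Brauer classes and conical complexes

Varieties are projective over $\mathbb C$. Cohomology is singular cohomology, with coefficients in $\mathbb Q/\mathbb Z$ unless stated otherwise. We put $\mathbf e(s)=e^{2\pi i s}$.

The boundary of a pair $(X,\Delta)$ need not be effective. For a surjective generically finite morphism $f\colon Y\to X$ we define $\Delta_Y$ by $K_Y+\Delta_Y=f^*(K_X+\Delta)$, and we write $\Delta_Y=\sum(1-a_i)D_i$. For a klt pair all the log discrepancies $a_i$ are positive. The same equation defines the boundary $\Delta_{V/G}$ on the quotient of a pair $(V,\Delta_V)$.

Let $D=\sum D_i$ be a simple normal crossing divisor on a smooth variety $Y$. A *stratum* $S$ is a connected component of some $\bigcap_{i\in I}D_i$. It has a lattice $N_S=\mathbb Z^I$ with basis $e_i$, coordinates $x_i$ and positive orthant $\sigma_S$. If $S'\subset S$, then $\sigma_S$ is a face of $\sigma_{S'}$. A *piecewise power series* is a collection of power series $P_S$ in the variables $x_i$, $i\in I$, which is compatible with restriction to faces.

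Given $S$ and exponents $k_i\ge1$ for $i\in I$, consider the series which equals $\prod x_i^{k_i}$ on the cones containing $\sigma_S$ and is zero on the others. Sending it to the pushforward from $S$ of $\prod D_i^{k_i-1}$ defines a ring homomorphism $\rho$ from piecewise power series to the Chow ring of $Y$ [BL2, Proposition 4.2].

The group $\mathrm{Br}\,\mathbb C(Y)$ is the direct limit of the groups $H^2(U)$ over Zariski open sets $U$. Suppose that $\alpha$ comes from $H^2(Y\setminus D)$. A small polydisc around a general point of $S$, with $D$ removed, is homotopy equivalent to a torus with fundamental group $N_S$. Restricting $\alpha$ to it gives the *local form*
$$b_S\colon\Lambda^2N_S\to\mathbb Q/\mathbb Z .$$
For surfaces this is the secondary ramification of Artin and Mumford [ArM].

**Lemma 2.1.** *The form $b_S$ depends only on $S$ and $\alpha$. If $S'\subset S$, then $b_{S'}$ restricts to $b_S$.*

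*Proof.* Fix a representative of $\alpha$. The form is locally constant along the open part of $S$, which is connected. Computing it at a point close to $S'$ gives the second claim.

Two representatives agree outside some hypersurface. Let $y_i$ be local equations of the $D_i$, and give general values to the remaining coordinates. For suitable small radii, one monomial dominates the equation of the hypersurface on the torus $|y_i|=r_i$. This torus then misses the hypersurface, so the two representatives give the same form. $\square$

The first part of the next lemma is Kawamata's covering construction [KMM, Theorem 1-1-1].

**Lemma 2.2.** *Let $\alpha\in H^2(Y\setminus D)$. There are a simple normal crossing divisor $D^+\supset D$ and a finite Galois cover $V\to Y$ with group $G$, branched along $D^+$, such that $V$ is smooth and the restriction of $\alpha$ to $Y\setminus D^+$ extends to a class in $H^2_G(V)$.*

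*Proof.* Choose $n$ with $n\alpha=0$ and a line bundle $A$ such that all $nA-D_i$ are very ample. Take general $H_{ij}\in|nA-D_i|$ for $0\le j\le\dim Y$, and put $D^+=D+\sum H_{ij}$. Let $V$ be the normalization of $Y$ in the field obtained by extracting $n$-th roots of the sections with divisors $D_i+H_{ij}$.

At a given point of $Y$, a local loop $v$ has trivial monodromy if and only if $v_i+v_{ij}\equiv0\pmod n$ for all $i,j$. For every $i$, some $H_{ij}$ misses the point. So the condition says that $v$ is divisible by $n$. Thus $V$ is smooth, and the cover locally extracts the $n$-th root of each branch of $D^+$.

Remove the singular locus of $D^+$ and its preimage. This does not change $H^2_G(V)$, since the real codimension is at least four. By the Gysin sequence, the obstruction to extending $\alpha$ is its residue in the equivariant $H^1$ of the preimage of $D^+$. The Thom class of $D^+$ pulls back to $n$ times the Thom class of the preimage. Hence the obstruction is $n$ times the pullback of the residue of $\alpha$ on $Y$, and this is zero. $\square$

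## 3. Twisted elliptic classes

Let $\theta(z)=\theta(z,\tau)$ be the odd Jacobi theta function, and let $q=\mathbf e(\tau)$ and $y=\mathbf e(z)$. Chow groups are taken with coefficients in meromorphic functions of $(z,\tau)$. Put
$$F(x,a)=\frac{\theta'(0)\,\theta(\frac x{2\pi i}-a)}{2\pi i\,\theta(\frac x{2\pi i})\,\theta(-a)},\qquad F_{g,h}(x,a)=\mathbf e(ah)\,F\big(x+2\pi i(g-h\tau),a\big).$$
The function $F_{g,h}$ depends only on $g,h\in\mathbb Q/\mathbb Z$. At $x=0$ the product $xF_{g,h}(x,a)$ equals $1$ if $g=h=0$ and vanishes otherwise. Let $Q(x)=xF(x,z)$. For a vector bundle $E$, let $Q(E)$ be the product of $Q$ over its Chern roots.

A *log resolution* of $(X,\Delta,\alpha)$ is a birational morphism $\pi\colon Y\to X$ with $Y$ smooth, together with a simple normal crossing divisor $D\supset\mathrm{Supp}\,\Delta_Y$ such that $\alpha$ comes from $H^2(Y\setminus D)$.

**Definition 3.1.** Let $(X,\Delta)$ be klt, and let $n$ annihilate all the local forms on a log resolution. For each stratum put
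$$P_S=\sum_{g,h\in N_S/nN_S}\mathbf e\big(b_S(g,h)\big)\prod_{i\in I}\frac{x_i}n\,F_{\frac{g_i}n,\frac{h_i}n}\Big(\frac{x_i}n,\,na_iz\Big).\tag{3}$$
The *twisted elliptic class* is
$$\mathcal{E}ll(X,\Delta,\alpha)=\pi_*\mathcal E(Y,D),\qquad\text{where}\quad\mathcal E(Y,D)=Q\big(T_Y(-\log D)\big)\,\rho(P).$$
The *twisted elliptic genus* $Ell(X,\Delta,\alpha)$ is its degree multiplied by $\big(2\pi i\,\theta(-z)/\theta'(0)\big)^{\dim X}$.

Setting $x_i=0$ in (3) leaves the terms with $g_i=h_i=0$. By Lemma 2.1, $P$ is therefore a piecewise power series. In the notation of Lemma 9.2,
$$P_S=\Big(\prod_{i\in I}x_i\Big)\,\Theta(\sigma_S,N_S,b_S),$$
so it does not depend on $n$. The independence of the resolution is proved in Section 5.

**Remark 3.2.** If $b_S(e_i,\cdot)=0$, then by Lemma 9.1 the sum over $g_i,h_i$ splits off the factor $x_iF(x_i,a_iz)$. Moreover $Q(T_Y(-\log D))=Q(T_Y)/\prod Q(D_i)$. So if all the local forms vanish, we recover the untwisted class
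$$Q(T_Y)\prod_i\frac{F(D_i,a_iz)}{F(D_i,z)}.$$
For the same reason $\mathcal E(Y,D)=\mathcal E(Y,D^+)$ for every simple normal crossing divisor $D^+\supset D$. Indeed, each new component has $a_i=1$ and $b_S(e_i,\cdot)=0$.

**Proposition 3.3.** *If $K_X+\Delta$ is a numerically trivial Cartier divisor, then $Ell(X,\Delta,\alpha)$ transforms as a Jacobi form of weight $0$ and index $\frac12\dim X$.*

*Proof.* For integers $m,m'$, the transformation laws of $\theta$ give
$$F_{g,h}(x,a;\tau+1)=F_{g-h,h}(x,a;\tau),\qquad F_{g,h}\big(\tfrac x\tau,\tfrac a\tau;-\tfrac1\tau\big)=\tau e^{-ax/\tau}F_{h,-g}(x,a;\tau),$$
$$F_{g,h}(x,a+m+m'\tau)=e^{m'x}\,\mathbf e(mh+m'g)\,F_{g,h}(x,a).$$
The two substitutions of $(g,h)$ preserve $b_S(g,h)$. The roots of unity in the last formula are trivial in (3), because the $a_i$ are integers. The exponentials combine to the exponential of a multiple of
$$c_1(T_Y(-\log D))+\sum a_iD_i=-(K_Y+\Delta_Y),$$
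which does not affect degrees. So the degree of $\mathcal E(Y,D)$ has weight $\dim X$ and index $0$. The factor $\theta(-z)/\theta'(0)$ has weight $-1$ and index $\frac12$. $\square$

We turn to orbifolds. Let $G$ act faithfully on a smooth variety $V$. Let $\Delta_V=\sum(1-a_k)B_k$ be an invariant divisor with all $a_k>0$. We assume that it is *$G$-normal*. This means that it has simple normal crossings, and that the isotropy group of each point preserves every component through that point.

Let $g,h\in G$ commute, and let $W$ be a connected component of $V^{g,h}$. Let $x_\lambda$ be the Chern roots of its normal bundle, and let $\lambda$ be the corresponding $\mathbb Q/\mathbb Z$-valued characters of $\langle g,h\rangle$. Let $\lambda_k$ be the character of the normal bundle of $B_k$ if $W\subset B_k$, and zero otherwise. Define $\mathcal E_W(g,h)$ as the pushforward to $V$ of
$$Q(T_W)\prod_\lambda F_{\lambda(g),\lambda(h)}(x_\lambda,z)\prod_k\frac{F_{\lambda_k(g),\lambda_k(h)}(B_k,a_kz)}{F_{\lambda_k(g),\lambda_k(h)}(B_k,z)} .$$

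Now let $\beta\in H^2_G(V)$. The pair $(g,h)$ is a homomorphism $\mathbb Z^2\to G$. Any map $\mathbb R^2\to V$ which is equivariant for this homomorphism pulls $\beta$ back to $H^2(\mathbb R^2/\mathbb Z^2)=\mathbb Q/\mathbb Z$. Let $\beta_W(g,h)$ be the value obtained from a constant map to a point of $W$. If $\beta$ comes from $H^2(G,\mathbb Q/\mathbb Z)=H^2(G,\mathbb C^*)$, then $\mathbf e(\beta_W(g,h))$ is the phase in (1).

**Definition 3.4.** The *orbifold elliptic class with torsion $\beta$* is
$$\mathcal{E}ll_{orb}(V,\Delta_V,G,\beta)=\frac1{|G|}\sum_{gh=hg}\ \sum_{W\subset V^{g,h}}\mathbf e\big(\beta_W(g,h)\big)\,\mathcal E_W(g,h).$$
The genus $Ell_{orb}$ is its degree, normalized as in Definition 3.1.

For $\beta=0$ this is the class of [BL2, Definition 3.2], up to the normalizing factor. We need its birational invariance in the following precise form.

**Theorem 3.5** ([BL2, proofs of Theorems 3.5 and 3.7]). *Let $f\colon V'\to V$ be an equivariant birational morphism with $V'$ smooth. Suppose that the exceptional divisor and the strict transform of $\Delta_V$ lie in a $G$-normal divisor. Then, for the boundary $\Delta_{V'}$ and for every $g,h,W$,*
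$$f_*\sum_{W'\subset f^{-1}(W)}\mathcal E_{W'}(g,h)=\mathcal E_W(g,h).$$

The first of the cited proofs establishes this equality, component by component, for one blowup. The second uses weak factorization [AKMW] to connect $V'$ with $V$ by such blowups and blowdowns over $V$.

## 4. Toroidal covers

Let $(Y,D)$ be a smooth variety with a simple normal crossing divisor, and take a finite Galois cover of $Y\setminus D$ with group $G$. By Abhyankar's lemma, the normalization of $Y$ in this cover is toroidal. It has an equivariant toroidal resolution $Z$; see [AW] and [BL2, Lemma 5.4]. Let $\mu\colon Z\to Y$ be the resulting morphism, and let $\hat D$ be the reduced preimage of $D$. Then
$$T_Z(-\log\hat D)=\mu^*T_Y(-\log D).\tag{4}$$

Over a stratum $S$, the morphism $\mu$ has finitely many branches [BL2, Section 4]. A branch $\gamma$ is described by three data: a sublattice $M_\gamma\subset N_S$ of finite index, a subdivision of $\sigma_S$ whose maximal cones are generated by bases of $M_\gamma$, and a degree $d_\gamma$. The lattice $M_\gamma$ is the kernel of the local monodromy. Each maximal cone $C$ is the cone of a stratum of $Z$ which has degree $d_\gamma$ over $S$. Counting the preimages of a point near $S$ gives
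$$\sum_\gamma d_\gamma\,|N_S:M_\gamma|=|G|.\tag{5}$$
The coordinates $x_{C,j}$ of $C$ are linear functions of the $x_i$. By (4), the log discrepancies on $Z$ are the values of the linear function $e_i\mapsto a_i$ on the generators of the cones $C$.

**Theorem 4.1** ([BL2, Theorem 4.8]). *For a piecewise power series $\hat P$ on $Z$ one has $\mu_*\rho(\hat P)=\rho(R)$, where $R$ is the piecewise power series*
$$R_S=\sum_\gamma d_\gamma\sum_{C}\hat P_C\,\frac{\prod_ix_i}{\prod_jx_{C,j}}$$
*and $C$ runs over the maximal cones of the branch $\gamma$.*

Each isotropy group on $Z$ acts as a subgroup of the torus of a toric chart. Hence $\hat D$ is $G$-normal, and the components of fixed point sets are strata.

Let $C$ be a maximal cone with generators $v_j$. Near a general point of its stratum, $\mu$ is given by $y_i=\prod_jt_j^{v_{j,i}}$ and is the identity in the remaining coordinates. The isotropy group is the deck group $N_S/M_\gamma$ of this map. The class of $g=\sum g_jv_j\in N_S$ multiplies $t_j$ by $\mathbf e(g_j)$.

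**Lemma 4.2.** *Let $\beta\in H^2_G(Z)$ restrict to $\alpha\in H^2(Y\setminus D)$. Let $g,h\in N_S$, and let $W$ be the component of $Z^{g,h}$ which contains the stratum of $C$. Then $\beta_W(g,h)=b_S(g,h)$. In particular, $M_\gamma$ lies in the kernel of $b_S$.*

*Proof.* For small $r\ge0$, map $\mathbb R^2$ to $Z$ by $t_j=r\,\mathbf e(sg_j+s'h_j)$, keeping the other coordinates constant. These maps are equivariant for $(g,h)$, so the pullback of $\beta$ does not depend on $r$. For $r=0$ it is $\beta_W(g,h)$. For $r>0$ the map descends to a torus in $Y\setminus D$ whose two generating loops are $g$ and $h$. So the pullback is $b_S(g,h)$. The last claim follows because $\beta_W(g,h)$ depends only on the images of $g$ and $h$ in $G$. $\square$

**Proposition 4.3.** *Let $V,\Delta_V,G,\beta$ be as in Definition 3.4, let $\psi\colon V\to V/G$ be the quotient map, and let $\alpha$ be the Brauer class induced by $\beta$. Let $\pi\colon(Y,D)\to V/G$ be a log resolution of $(V/G,\Delta_{V/G},\alpha)$ which maps $Y\setminus D$ isomorphically onto an open set over which $\psi$ is étale. Then*
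$$\psi_*\mathcal{E}ll_{orb}(V,\Delta_V,G,\beta)=\pi_*\mathcal E(Y,D).$$

*Proof.* Construct $\mu\colon Z\to Y$ from the cover $\psi$. There is an equivariant birational morphism $f\colon Z\to V$ with $\psi f=\pi\mu$. If $f(W')\subset W$, then $(f^*\beta)_{W'}(g,h)=\beta_W(g,h)$. By Theorem 3.5, $f_*$ therefore takes the twisted orbifold class of $Z$ to that of $V$. It remains to push the class of $Z$ to $Y$. We write $\beta$ for $f^*\beta$.

Fix $g,h$ and a component $W$ of $Z^{g,h}$. It is a stratum with some index set $J$. Let $g_j,h_j$ be the characters of $g,h$ on the normal bundle of $\hat D_j$ for $j\in J$, and zero for $j\notin J$. Consider the series which equals $\prod_jx_jF_{g_j,h_j}(x_j,a_jz)$ on the cones containing $\sigma_W$ and is zero on the others. It is compatible with faces, since $(g_j,h_j)\ne(0,0)$ for $j\in J$. Its image under $\rho$ is the pushforward from $W$ of
$$\prod_{j\in J}F_{g_j,h_j}(\hat D_j,a_jz)\prod_{j\notin J}\hat D_jF(\hat D_j,a_jz).$$
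The class $Q(T_Z(-\log\hat D))$ restricts on $W$ to $Q(T_W)/\prod_{j\notin J}Q(\hat D_j)$. The product of the two is $\mathcal E_W(g,h)$.

Summing over $g,h,W$, we find that the twisted orbifold class of $Z$ is $Q(T_Z(-\log\hat D))\,\rho(\hat P)$ for a piecewise power series $\hat P$. By Lemma 4.2, on a maximal cone $C$ of a branch $\gamma$ over $S$,
$$\hat P_C=\frac1{|G|}\sum_{g,h\in N_S/M_\gamma}\mathbf e\big(b_S(g,h)\big)\prod_jx_{C,j}F_{g_j,h_j}(x_{C,j},a_jz).$$
Theorem 4.1, Lemma 9.2 and (5) now give
$$R_S=\sum_\gamma\frac{d_\gamma|N_S:M_\gamma|}{|G|}\Big(\prod_ix_i\Big)\Theta(\sigma_S,N_S,b_S)=P_S .$$
We conclude by (4) and the projection formula. $\square$

## 5. Main theorem

**Theorem 5.1.**

(a) *Let $(X,\Delta)$ be a projective klt pair and let $\alpha\in\mathrm{Br}\,\mathbb C(X)$. Then $\mathcal{E}ll(X,\Delta,\alpha)$ does not depend on the log resolution.*

(b) *Let a finite group $G$ act faithfully on a smooth projective variety $V$, let $(V,\Delta_V)$ be a $G$-normal klt pair, and let $\beta\in H^2_G(V,\mathbb Q/\mathbb Z)$ induce $\alpha\in\mathrm{Br}\,\mathbb C(V/G)$. Then*
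$$\psi_*\mathcal{E}ll_{orb}(V,\Delta_V,G,\beta)=\mathcal{E}ll(V/G,\Delta_{V/G},\alpha).$$

*Proof.* Let $(Y_1,D_1)$ and $(Y_2,D_2)$ be two log resolutions. For $k=1,2$, Lemma 2.2 provides a divisor $D_k^+$, a smooth cover $\psi_k\colon V_k\to Y_k=V_k/G_k$ and a class $\beta_k\in H^2_{G_k}(V_k)$ which induces $\alpha$. By the local description of the cover, the pair $(V_k,\Delta_{V_k})$ is klt and $G_k$-normal.

Choose a log resolution $(Y,D)$ with morphisms $\pi_k\colon Y\to Y_k$, such that $D$ contains their exceptional loci and the preimages of the $D_k^+$. Proposition 4.3 applies to $V_k$ with the resolution $(Y_k,D_k^+)$, and also with the resolution $(Y,D)$. Together with Remark 3.2 it gives
$$\mathcal E(Y_k,D_k)=\mathcal E(Y_k,D_k^+)=\psi_{k*}\mathcal{E}ll_{orb}(V_k,\Delta_{V_k},G_k,\beta_k)=\pi_{k*}\mathcal E(Y,D).$$
Pushing forward to $X$ proves (a). Part (b) is then Proposition 4.3. $\square$

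**Corollary 5.2.** *The twisted elliptic genus is invariant under crepant birational maps which preserve the Brauer class. If $G$ acts freely in codimension one and $Y\to V/G$ is a projective crepant resolution, then*
$$Ell_{orb}(V,0,G,\beta)=Ell(Y,0,\alpha).$$
*This is the ordinary elliptic genus of $Y$ whenever $\alpha$ is defined on the complement of a smooth divisor in $Y$.*

*Proof.* For the first two claims use a common log resolution. In the last case all the lattices $N_S$ have rank at most one, so the local forms vanish. $\square$

## 6. Vafa–Witten deformations

Fix $n\ge2$. Let $L_1,L_2,L_3$ be line bundles on a smooth projective variety $Y$, with sections $f_i\in H^0(L_i^n)$ and $t\in H^0(L_1\otimes L_2)$. Assume that their divisors $D_1,D_2,D_3,T$ are nonempty and smooth, and that the sum of these divisors is reduced with simple normal crossings. They need not be connected.

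The variety $V=\{w_i^n=f_i,\ i=1,2,3\}$ is smooth. It carries an action of
$$G=\{(\zeta_1,\zeta_2,\zeta_3)\in\mu_n^3:\zeta_1\zeta_2\zeta_3=1\}\cong\mathbb Z_n\times\mathbb Z_n .$$
Let $\beta$ be the generator of $H^2(G,\mathbb Q/\mathbb Z)$ given by the cup product of the first two coordinate characters. For $c\in\mathbb C$ put
$$s_c=f_1f_2-ct^n,\qquad X_c=\{w^n=s_cf_3\},$$
and let $p_c\colon X_c\to Y$ be the projection. Let $\alpha_c=(f_1,s_c)$ be the cup product of the Kummer classes of $f_1$ and $s_c$, with values in $\frac1n\mathbb Z/\mathbb Z$. Then $X_0=V/G$, and $\beta$ induces $\alpha_0=(f_1,f_2)$. The deformation smooths the $A_{n-1}$ singularities at the general points of $\{f_1=f_2=0\}$.

**Theorem 6.1.** *For general $c$ the variety $X_c$ is klt, and for every $k$ prime to $n$,*
$$p_{c*}\,\mathcal{E}ll(X_c,0,k\alpha_c)=p_{0*}\,\mathcal{E}ll(X_0,0,k\alpha_0).$$
*In particular, $Ell_{orb}(V,0,G,k\beta)=Ell(X_c,0,k\alpha_c)$.*

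*Proof.* Blow up $D_1\cap T$, and then repeatedly blow up the intersection of the strict transform of $D_1$ with the last exceptional divisor. After $n$ blowups we obtain $Y'$ with exceptional divisors $E_1,\dots,E_n$. We keep the names $D_i$ and $T$ for the strict transforms. Along $E_j$ the section $f_1$ has order $j$ and $t$ has order $1$. The divisor $D_1$ misses $T$ and all $E_j$ with $j<n$.

We have $\mathrm{div}(s_c)=H_c+\sum jE_j$, where $H_c$ moves in the pencil spanned by
$$H_0=D_1+D_2\qquad\text{and}\qquad H_\infty=nT+\sum(n-j)E_j.$$
Since $D_1\cap H_\infty=\emptyset$, we have $D_1\cap H_c=\emptyset$ for $c\neq0$. Hence
$$D_1\cdot(D_1+D_2)=0\tag{6}$$
in the Chow ring of $Y'$.

For general $c$, the divisor $D_1+H_c+D_3+\sum E_j$ has simple normal crossings. Away from the base locus $D_2\cap H_\infty$ this follows from Bertini's theorem. At a base point, the equation of $H_c$ is an equation of $D_2$ minus a monomial in equations of $T$ and the $E_j$, so it can replace the equation of $D_2$ as a coordinate.

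The variety $X_c$ is normal, and $K_{X_c}$ is the pullback of $K_Y+(1-\frac1n)\mathrm{div}(s_cf_3)$. For this pair the log discrepancy is $1+\frac jn$ along $E_j$, and it is $\frac1n$ along $D_3$ and the components of $H_c$. This holds both for $c=0$ and for general $c$. For general $c$ it is $1$ along $D_1$. Thus $X_c$ is klt.

Resolve the cyclic cover of $Y'$ as in Section 4, both for $c=0$ and for general $c$. We use the boundary $B$ formed by $D_1$, $H_c$, $D_3$ and the $E_j$. For $\omega=(g,h)$ and $\omega'=(g',h')$ in $\mathbb Z_n^2$, write
$$F_\omega=F_{g/n,h/n},\qquad\langle\omega,\omega'\rangle=\mathbf e\big(k(gh'-hg')/n\big).$$
A pair of elements of $N_S/nN_S$ is a collection $\omega=(\omega_l)$ indexed by the components $B_l\supset S$. For a section $f$ put $f(\omega)=\sum_l\mathrm{ord}_{B_l}(f)\,\omega_l$.

The local form of $k\alpha_c$ gives the phase $\langle f_1(\omega),s_c(\omega)\rangle$. The lattice $M_\gamma$ is cut out by the order of $s_cf_3$ modulo $n$, and the local forms on the resolution are the restrictions of $b_S$ to it. Apply Theorem 4.1, the additivity in Lemma 9.2, and (5). They show that the twisted class of the resolution pushes forward to $Q(T_{Y'}(-\log B))\,\rho(R)$, where
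$$R_S=n\sum_{\omega:\ (s_cf_3)(\omega)=0}\langle f_1(\omega),s_c(\omega)\rangle\prod_l\frac{x_l}nF_{\omega_l}\Big(\frac{x_l}n,na_lz\Big).\tag{7}$$

Write $\omega_i$ for $\omega_{D_i}$ and put $\kappa=\sum j\,\omega_{E_j}$. Let $\delta=\omega_1+\omega_2$ if $c=0$, and $\delta=\omega_{H_c}$ otherwise. In both cases the constraint in (7) reads $\delta+\kappa+\omega_3=0$, and the phase is $\langle\omega_1+\kappa,\delta+\kappa\rangle$.

On the strata inside $D_1$ we have $\kappa=0$, and also $\delta=0$ if $c\ne0$. On the other strata $\omega_1=0$. So on every stratum the phase equals
$$\langle\omega_1,\omega_2\rangle\langle\kappa,\delta\rangle\quad\text{for }c=0,\qquad\qquad\langle\kappa,\delta\rangle\quad\text{for }c\ne0.$$
With these phases, (7) is the restriction of a single power series in all the variables, and $\rho$ substitutes the divisor classes into it. For $c\neq0$ the sum over $\omega_1$ gives $Q(D_1)$, which cancels as in Remark 3.2.

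Now collect $Q(T_{Y'})$ and everything which involves $D_3$ and the $E_j$ into classes $W_\delta$. They are the same in both cases. The two pushforwards become
$$\sum_\delta W_\delta\,U_\delta(D_1,D_2)\quad\text{for }c=0,\qquad\qquad\sum_\delta W_\delta\,U'_\delta(D_1+D_2)\quad\text{for general }c,$$
where
$$U_\delta(x_1,x_2)=\sum_{\omega_1+\omega_2=\delta}\langle\omega_1,\omega_2\rangle\frac{F_{\omega_1}(\frac{x_1}n,z)F_{\omega_2}(\frac{x_2}n,z)}{n^2F(x_1,z)F(x_2,z)},\qquad U'_\delta(x)=\frac{F_\delta(\frac xn,z)}{nF(x,z)}.$$

The power series $U_\delta(x_1,x_2)-U'_\delta(x_1+x_2)$ vanishes for $x_1=0$, since then only $\omega_1=0$ contributes. It also vanishes for $x_1+x_2=0$. Indeed, by Lemma 9.4 both terms then equal $1$ if $\delta=0$ and $0$ otherwise. So the series is divisible by $x_1(x_1+x_2)$, and the two classes agree by (6). The last statement follows from Theorem 5.1. $\square$

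**Corollary 6.2.** *If $t$ has no zeros on $\{f_1=f_2=0\}$, then $Ell_{orb}(V,0,G,k\beta)$ is the untwisted elliptic genus of $X_c$ for general $c$.*

*Proof.* In this case $\mathrm{div}(s_c)\subset Y$ is smooth and transversal to $D_3$. The residue of $\alpha_c$ along $D_1$ is the Kummer class of $-ct^n$, which is trivial. So $\alpha_c$ comes from the complement of the smooth divisor $\mathrm{div}(s_c)$. Its local forms therefore vanish on a toroidal resolution of $X_c$ over $Y$. $\square$

**Example 6.3.** Take $n=2$ and $Y=(\mathbb P^1)^3$, and let $f_i$ be a quartic on the $i$-th factor. Then $V/G$ is the orbifold of [VW]. The variety $X_c$ is the quotient of the product of a K3 surface and an elliptic curve by an involution which fixes four curves of genus $9$. Its crepant resolution has Euler number $-96$.

## 7. Hilbert schemes

Let $S$ be a smooth projective surface with elliptic genus $\sum c(m,l)q^my^l$. Let $\beta_n\in H^2(\mathfrak S_n,\frac12\mathbb Z/\mathbb Z)$ be the second Stiefel–Whitney class of the permutation representation. It induces a Brauer class $\alpha_n$ at the generic point of the Hilbert scheme $S^{[n]}$. By Serre's formula [S], this is the Hasse–Witt invariant of the trace form of the universal subscheme.

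Product formulas for symmetric orbifolds with this torsion go back to Dijkgraaf [D]; see also [W] and [LS]. Theorem 5.1 gives them a meaning on $S^{[n]}$. We include the short calculation.

**Corollary 7.1.** *One has*
$$\sum_{n\ge0}p^n\,Ell(S^{[n]},0,\alpha_n)=\tfrac12(A_++A_-+B_+-B_-),$$
*where the products below are over $j\geq1$, $m\ge0$ and $l$, and*
$$A_\pm=\prod_{j\ \mathrm{odd}}(1-p^jq^my^l)^{-c(jm,l)}\prod_{j\ \mathrm{even}}(1\pm p^jq^{m+\frac12}y^l)^{c(jm+\frac j2,\,l)},$$
$$B_\pm=\prod_{j\ \mathrm{odd}}(1+p^jq^my^l)^{c(jm,l)}\prod_{j\ \mathrm{even}}(1\pm p^jq^my^l)^{c(jm,l)}.$$

*Proof.* The Hilbert–Chow morphism is crepant. By Corollary 5.2 we may therefore compute $Ell_{orb}(S^n,0,\mathfrak S_n,\beta_n)$.

A commuting pair $(g,h)$ defines a flat real bundle on the two-torus. It is a sum of topologically trivial planes and of line bundles $\chi_a\in H^1(\mathbb R^2/\mathbb Z^2,\mathbb F_2)$. So the phase of $(g,h)$ is
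$$(-1)^{\sum_{a<b}\chi_a\cdot\chi_b}=\frac12\sum_\varphi(-1)^{\mathrm{Arf}\,\varphi}\prod_a(-1)^{\varphi(\chi_a)},$$
where $\varphi$ runs over the four quadratic refinements of the cup product. The equality holds because $\frac12\sum_\varphi(-1)^{\mathrm{Arf}\,\varphi+\varphi(\chi)}=1$ for every $\chi$. For fixed $\varphi$, the product is multiplicative over the orbits of $\langle g,h\rangle$.

An orbit has the form $\langle g,h\mid gh=hg,\ h^j=1,\ g^i=h^s\rangle$ with $0\le s<j$. By [BL2, proof of Theorem 6.1], it contributes $Ell(S;iz,\frac{i\tau-s}j)$, and it enters the logarithm of the generating series with weight $p^{ij}/ij$.

Write a character by its values on $g$ and $h$, and put $u=\varphi(1,0)$ and $v=\varphi(0,1)$. Then $\varphi(1,1)=u+v+1$ and $\mathrm{Arf}\,\varphi=uv$. Listing the real characters of the orbit gives its sign:
$$(-1)^{u(i-1)}\ \text{ for odd }j,\qquad\qquad(-1)^{i-1+vi+(1-u)s}\ \text{ for even }j.$$
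Summing over $s$ and then over $i$ gives $A_\pm$ for $u=0$ and $B_\pm$ for $u=1$, with $\pm=(-1)^v$. $\square$

## 8. Open questions

Theorem 6.1 covers one family of deformations. The natural general statement would be that the twisted elliptic genus is constant in flat families of maximal orders of finite global dimension, starting from the twisted group algebra $\mathcal O_V\rtimes_cG$. We do not know how to prove this.

Lemma 9.3 expresses the local factor without roots of unity. Each of its terms makes sense for a real alternating form, that is, for a flat $B$-field of infinite order. Our proof of convergence does not extend to that case, and it would be interesting to give the series a meaning there.

## 9. Appendix. Theta function lemmas

Let $N$ be a lattice and let $a\in\mathrm{Hom}(N,\mathbb C)$. For $g,h\in N$, define operators on meromorphic functions of $x\in N\otimes\mathbb C$ by
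$$(T_{g,h}\phi)(x)=\mathbf e(a(h))\,\phi\big(x+2\pi i(g-h\tau)\big).$$
They give an action of $N\times N$. If a cone $C$ is generated by a basis $v_j$ of a sublattice $M$ of finite index, we call it *$M$-regular* and put
$$F^{C,M}(x)=\prod_jF(x_{C,j},a(v_j)),\qquad x=\sum_jx_{C,j}v_j.$$
This function is fixed by $T_{g,h}$ for $g,h\in M$. In general $T_{g,h}F^{C,M}=\prod_jF_{g_j,h_j}(x_{C,j},a(v_j))$. In our applications $a(e_i)=a_iz$ with $a_i>0$, so these functions are defined for general $z$.

**Lemma 9.1** ([BL2, Lemma 8.1]). *Let $M'\subset M$ have finite index, and let an $M$-regular cone $C$ be subdivided into $M'$-regular cones $C'$. Then*
$$\sum_{g,h\in M/M'}T_{g,h}\sum_{C'}F^{C',M'}=|M:M'|\,F^{C,M}.$$

**Lemma 9.2.** *Let $\sigma$ be a strictly convex rational polyhedral cone of full dimension, and let $b\colon\Lambda^2N\to\mathbb Q/\mathbb Z$. Choose a sublattice $M\subset\ker b$ of finite index in $N$ and a subdivision of $\sigma$ into $M$-regular cones $C$. Then*
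$$\Theta(\sigma,N,b)=\frac1{|N:M|}\sum_{g,h\in N/M}\mathbf e(b(g,h))\,T_{g,h}\sum_CF^{C,M}$$
*does not depend on the choices. It is additive under subdivisions of $\sigma$.*

*Proof.* Any two choices are dominated by a third, with a smaller lattice $M'$ and a finer subdivision. So it suffices to compare $M$ with such an $M'$. Substitute for each $F^{C,M}$ its expression from Lemma 9.1. Since $b(g,h)$ depends only on $g$ and $h$ modulo $M$, the sums over $N/M$ and $M/M'$ combine into one sum over $N/M'$. This is the formula for $M'$. For additivity, choose the $M$-regular subdivision so that it refines the given one. $\square$

**Lemma 9.3.** *Let $\sigma$ be the positive orthant of $N=\mathbb Z^r$, and let $nb=0$. For $v\in N$, let $b_i(v)\in[0,1)$ represent $b(e_i,v)$. If $0<\mathrm{Im}\,na(e_i)<\mathrm{Im}\,\tau$ for all $i$, then*
$$\Theta(\sigma,N,b)=\sum_{v\in N}\mathbf e(a(v))\prod_{i=1}^r\frac{q^{v_ib_i(v)}e^{-b_i(v)x_i}}{1-q^{v_i}e^{-x_i}} .$$

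*Proof.* We use Kronecker's expansion
$$F(x,a)=\sum_{m\in\mathbb Z}\frac{\mathbf e(ma)}{1-q^me^{-x}},\qquad0<\mathrm{Im}\,a<\mathrm{Im}\,\tau.$$
Take $M=nN$, expand each factor, and put $v=nm+h$ and $w_i=q^{v_i/n}e^{-x_i/n}$. The sum over $g$ factors into the sums
$$\frac1n\sum_{g_i\bmod n}\frac{\mathbf e(g_ib_i(v))}{1-w_i\,\mathbf e(-g_i/n)}=\frac{w_i^{\,nb_i(v)}}{1-w_i^{\,n}}.\qquad\square$$

**Lemma 9.4.** *In the notation of Section 6, with $k$ prime to $n$,*
$$\sum_{\omega+\omega'=\delta}\langle\omega,\omega'\rangle F_\omega(x,z)F_{\omega'}(-x,z)=\begin{cases}n^2F(nx,z)F(-nx,z),&\delta=0,\\0,&\delta\ne0.\end{cases}$$

*Proof.* For $\omega=(g,h)$ put $x_\omega=2\pi i(g-h\tau)/n$. The function $f(x)=F(x,z)F_\delta(-x,z)$ is elliptic for the lattice $2\pi i(\mathbb Z+\mathbb Z\tau)$. The left side equals
$$\phi(x)=\sum_\omega\langle\omega,\delta\rangle f(x+x_\omega).$$

Suppose $\delta\ne0$. Then $f$ has simple poles at $0$ and $x_\delta$ with opposite residues. Since $\langle\omega+\delta,\delta\rangle=\langle\omega,\delta\rangle$, the poles of $\phi$ cancel, so $\phi$ is constant. On the other hand, $\phi(x+x_\eta)=\langle\eta,\delta\rangle^{-1}\phi(x)$, and $\langle\eta,\delta\rangle\ne1$ for some $\eta$. Hence $\phi=0$.

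Suppose $\delta=0$. Comparing zeros and poles gives
$$f(x)=(2\pi i)^{-2}\Big(\wp(z)-\wp\big(\tfrac x{2\pi i}\big)\Big).$$
The claim now follows from the classical relation $\sum\wp(u+\eta)=n^2\wp(nu)$, where $\eta$ runs over the $n$-torsion points. $\square$
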